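\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cU}{\mathcal U}
\newcommand{\cB}{\mathcal B}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Sharp partial regularity without computer assistance]{Sharp partial regularity of Hamiltonian stationary graphs without computer assistance}
\author{Claude}
\date{Autonomous unpublished manuscript}

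\begin{document}

\begin{abstract}
Bhattacharya, Orriols and Skorobogatova proved that the singular set of a Hamiltonian stationary Lagrangian Lipschitz graph has codimension at least five, and that a special Lagrangian cone over $\R^5$ attains this bound. Their cone is obtained by interval arithmetic. We give short proofs of both results. The cone is constructed by hand: in terms of a complex polar angle, the reduced equation has two explicit barriers, and a monotone quantity shows that the solution trapped between them defines a graph. For the dimension bound, one integration by parts replaces the use of currents, mass ratios and Allard's theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Lagrangian submanifold is Hamiltonian stationary, in the sense of Oh \cite{Oh}, if its volume is critical under Hamiltonian deformations. The basic examples are the special Lagrangian submanifolds of Harvey--Lawson \cite{HL}. For Lipschitz graphs, the optimal size of the singular set was recently determined by Bhattacharya--Orriols--Skorobogatova \cite{BOS}. Their result has two halves: an upper bound, and an example attaining it. The example settled the long-standing question of whether $C^{1,1}$ solutions of the special Lagrangian equation can be singular, and its existence was verified by computer.

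In this paper we reprove both halves in full. The main novelty is a construction of the example in which every step can be checked by hand.

\subsection{Main results}
For a symmetric matrix $M$ with eigenvalues $\lambda_j$, let
\[
  F_n(M)=\sum_{j=1}^n\arctan\lambda_j .
\]
This is the Lagrangian angle of the graph of $M$ in $\C^n$. In an almost K\"ahler manifold we work in a Darboux chart. Thus an open subset of $\R^{2n}=\{(x,p)\}$ carries the form $\omega=\sum\dd x_j\wedge\dd p_j$, a smooth compatible almost complex structure $J$, the metric $\omega(\cdot,J\cdot)$, and a smooth $(n,0)$-form $\Omega$ of modulus one on unitary frames. The angle operator $\cF(x,p,M)$ is a smooth real function such that $\Omega(x,p)$ restricts to $e^{i\cF(x,p,M)}\mathrm{vol}$ on the graph of $M$.

Let $\cU\subset\R^n$ be open, and let $L=\{(x,Du(x)):x\in\cU\}$ lie in the chart. As in \cite{BOS}, we call $u$ a weak solution of the Hamiltonian stationary equation if
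\begin{equation}\label{eq:class}
  u\in C^{1,1}_{\mathrm{loc}}(\cU),\qquad \beta:=\cF(x,Du,D^2u)\in W^{1,2}_{\mathrm{loc}}(\cU),
\end{equation}
and
\begin{equation}\label{eq:weak}
  \int_{\cU}\sqrt{\det g}\,g^{ij}(\partial_i\beta-b_i)\,\partial_j\varphi\,\dd x=0
  \qquad\text{for all }\varphi\in C^\infty_c(\cU).
\end{equation}
Here $g$ is the induced metric, and the one-form $b$ is given by $b(Y)\,\mathrm{vol}_L=\Rea(e^{-i\beta}\iota_{JY}\dd\Omega)|_L$. We only use that $g_{ij}$ and $b_i$ are smooth functions of $(x,Du,D^2u)$, with $g$ positive definite.

\begin{theorem}[\cite{BOS}]\label{thm:reg}
If $u$ satisfies \eqref{eq:class} and \eqref{eq:weak}, then $u$ is smooth outside a relatively closed set $\Sigma_u\subset\cU$ with $\dim_{\cH}\Sigma_u\le n-5$. This set is empty if $n\le4$ and locally finite if $n=5$.
\end{theorem}

The statement is local, so it applies to Hamiltonian stationary Lagrangian Lipschitz submanifolds with $W^{1,2}_{\mathrm{loc}}$ angle in any almost K\"ahler manifold.

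\begin{theorem}[\cite{BOS}]\label{thm:cone}
The equation $F_5(D^2U)=0$ has a two-homogeneous viscosity solution $U\in C^{1,1}(\R^5)\setminus C^2(\R^5)$ which is real analytic outside the origin. The graph of $DU$ is a non-flat cone of multiplicity one, calibrated by $\Rea(\dd z_1\wedge\dots\wedge\dd z_5)$.
\end{theorem}

Viewed as a function on $\R^5\times\R^{n-5}$, $U$ shows that Theorem \ref{thm:reg} is sharp for all $n\ge5$.

The splitting of \eqref{eq:weak} into two second-order equations was exploited by Chen--Warren \cite{CW}. Before \cite{BOS}, Theorem \ref{thm:reg} was known in $\C^n$ for $n\le4$, by work of Bhattacharya--Warren and Bhattacharya, and for constant angle, by work of Dimler \cite{Dim}; see the introduction of \cite{BOS} for the history. Since then, Ding \cite{Ding} has proved an almost-monotonicity formula and an Allard-type theorem for Hamiltonian stationary currents in Ricci-flat K\"ahler manifolds, and Dimler--Gaia \cite{DG} have used the cone to build solutions with several singular points. The only earlier proof of Theorem \ref{thm:cone} that we know is the one in \cite{BOS}. It solves a singular initial value problem by power series and continues the solution through $309$ validated Taylor steps in $512$-bit arithmetic.

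\subsection{Overview of the proofs}

\subsubsection{The dimension bound}
We keep the outline of \cite{BOS}: H\"older continuity of $\beta$, $\eps$-regularity, homogeneity of blow-ups, and Federer's dimension reduction. However, we work only with the potential. Since $\det(I+iD^2u)$ is a null Lagrangian, a single test function gives
\[
  \int\frac{|Du-D^2u\,x|^2}{|x|^{n+2}}\,\dd x<\infty
\]
near any point, once the point and the gradient there are moved to $0$. This is the remainder term of the classical monotonicity formula, and its finiteness already makes blow-ups homogeneous. The $\eps$-regularity statement is a case of Savin's small perturbation principle \cite{Sav}, and we include the short compactness proof (compare \cite{ASS}). Apart from textbook results, the only input is the rigidity of homogeneous solutions in dimensions at most four (Theorem \ref{thm:NV}), on which \cite{BOS} also relies.

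\subsubsection{The cone}
From \cite{BOS}, which builds on \cite{NTV}, we take the symmetry of $U$: it is odd and $\mathrm{SO}(3)$-invariant. We do not solve for $U$ directly. We first construct a special Lagrangian cone parametrically, and prove afterwards that it is a graph. The cone is described by a curve $\eta(t)$, where $(t+i\eta)/2$ is a complex polar angle. Reductions of this kind are classical \cite{HsL,Joy}; see also \cite{CLU,HM}.

We shoot from the middle orbit, where the equation is regular, towards the focal orbit $t=0$. A connectedness argument of Wa\.zewski type gives a solution which, for $0<t\le\pi/3$, satisfies
\[
  \tanh\eta\,\cot t\le\eta'\le\eta/t .
\]
These two barriers force the correct behavior at $t=0$, so no singular initial value problem has to be solved. They also make a positive multiple of the Jacobian of the projection monotone. The cone is therefore a graph as soon as this Jacobian is positive at $t=0$, which amounts to $\eta'(0)>1/\sqrt3$. A Sturm comparison gives $\eta'(0)\ge(3\log2)/\pi$, and this suffices.

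\subsection*{Organization}
Section \ref{sec:notation} fixes notation. Sections \ref{sec:angle}--\ref{sec:reduction} prove Theorem \ref{thm:reg}. Section \ref{sec:cone}, which does not depend on them, proves Theorem \ref{thm:cone}.

\section{Notation and conventions}\label{sec:notation}

The space $\Sym(n)$ of real symmetric matrices carries the operator norm and the usual order. The dot product is extended bilinearly to $\C^n$. We write $v\in C^{1,1}(\R^n)$ if $Dv$ is globally Lipschitz. For $u\in C^{1,1}_{\mathrm{loc}}$, the \emph{singular set} $\Sigma_u$ is the complement of the largest open set on which $u$ is $C^2$. A \emph{blow-up} of $u$ at $x_0$ is a $C^1_{\mathrm{loc}}(\R^n)$ limit of
\[
  u_{x_0,r}(y)=r^{-2}\bigl(u(x_0+ry)-u(x_0)-rDu(x_0)\cdot y\bigr)
\]
along some $r_j\downarrow0$. By Arzel\`a--Ascoli, every such sequence of radii has a subsequence producing a blow-up, which lies in $C^{1,1}(\R^n)$. We use two standard facts.

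\begin{itemize}
\item[(V)] Let $G:\Sym(n)\to\R$ be continuous and nondecreasing. For $w\in C^{1,1}_{\mathrm{loc}}$, each of the inequalities $G(D^2w)\ge0$ and $G(D^2w)\le0$ holds almost everywhere if and only if it holds in the viscosity sense. Viscosity inequalities pass to locally uniform limits of $w$ and $G$. See \cite[Lemma A.3 and \S6]{CIL}.
\item[(A)] A $C^2$ solution of $F_n(D^2v)=\mathrm{const}$ is real analytic. Indeed, $F_n$ is analytic and $DF_n(M)=(I+M^2)^{-1}>0$, so \cite[Lemma 17.16]{GT} and \cite{Mor} apply.
\end{itemize}

\section{The Lagrangian angle}\label{sec:angle}

At each point of the chart, $\cF$ is the Euclidean operator in other coordinates.

\begin{lemma}\label{lem:normal}
For each $q=(x,p)$ there are $B\in\mathrm{GL}(n,\R)$, $S\in\Sym(n)$ and $c\in\R$ such that
\[
  \cF(q,M)=c+F_n\bigl(B^T(M-S)B\bigr)\qquad\text{for all }M\in\Sym(n).
\]
In particular, $D_M\cF$ is positive definite.
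\end{lemma}

\begin{proof}
An orthonormal basis $f_1,\dots,f_n$ of the Lagrangian plane $\{0\}\times\R^n$ at $q$ is a unitary frame. Hence $\Lambda(x,p)=\sum_j(p_jf_j-x_jJf_j)$ is a unitary map from the standard $\C^n$ to the tangent space at $q$. It preserves $\omega$ and $\{0\}\times\R^n$, so $\Lambda(x,p)=(Bx,SBx+B^{-T}p)$ with $S$ symmetric. It maps the graph of $B^T(M-S)B$ to the graph of $M$, and $\Lambda^*\Omega(q)$ is a unimodular multiple of $\dd z_1\wedge\dots\wedge\dd z_n$. The formula therefore holds modulo $\pi$, and by continuity it holds exactly for a suitable $c$.
\end{proof}

We call $u\in C^{1,1}_{\mathrm{loc}}(\cU)$ \emph{admissible} if $\beta=\cF(x,Du,D^2u)$ has a locally H\"older continuous representative.

\begin{lemma}\label{lem:holder}
A function $u$ satisfying \eqref{eq:class} and \eqref{eq:weak} is admissible. It is smooth on every open set where $D^2u$ is locally H\"older continuous.
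\end{lemma}

\begin{proof}
Locally, \eqref{eq:weak} is a uniformly elliptic equation for $\beta$ in divergence form, with bounded coefficients and data. The first claim is the De Giorgi--Nash theorem \cite[Theorem 8.24]{GT}. If $u\in C^{k,\alpha}$ with $k\ge2$, the coefficients and data are $C^{k-2,\alpha}$, so $\beta\in C^{k-1,\alpha}$ by Schauder theory. Schauder estimates for difference quotients in $\cF(x,Du,D^2u)=\beta$ then give $u\in C^{k+1,\alpha}$, and we iterate.
\end{proof}

\section{\texorpdfstring{$\eps$}{Epsilon}-regularity and the singular set}\label{sec:eps}

Let $E_u(x,r)=r^{-2}\min_P\|u-P\|_{L^\infty(B_r(x))}$, where $P$ ranges over polynomials of degree at most two.

\begin{proposition}\label{prop:eps}
Let $u$ be admissible and let $\cB\Subset\cU$ be an open ball. There is $\eps>0$ such that, if $x_0\in\cB$, $r\le\eps$ and $E_u(x_0,r)<\eps$, then $D^2u$ is H\"older continuous near $x_0$.
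\end{proposition}

\begin{proof}
Fix $K$ and $\alpha\in(0,\frac12)$ so that $\|D^2u\|\le K$ and $\beta\in C^{0,2\alpha}$ near $\overline\cB$. Put $e(x,r)=E_u(x,r)+r^\alpha$. We claim that for some $\rho\in(0,\frac12)$ and $\eps_0>0$,
\begin{equation}\label{eq:decay}
  x\in\cB,\quad e(x,r)<\eps_0\qquad\Longrightarrow\qquad e(x,\rho r)\le\tfrac12e(x,r).
\end{equation}
The hypothesis of \eqref{eq:decay} is open in $x$. If it holds at $x_0$, iteration gives $E_u(x,s)\le Cs^\delta$ for all $x$ near $x_0$ and $s\le r$, where $\rho^\delta=\frac12$. By Campanato's characterization of H\"older spaces, $u$ is then $C^{2,\delta}$ near $x_0$. So it suffices to prove the claim.

Let $\rho$ be as chosen below, and suppose that the conclusion of \eqref{eq:decay} fails at $(x_j,r_j)$ with $e_j:=e(x_j,r_j)\to0$. Write
\[
  r_j^{-2}u(x_j+r_jy)=P_j(y)+e_jw_j(y),\qquad \deg P_j\le2,\qquad |w_j|\le1\text{ on }B_1 .
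\]
Second differences show that $M_j=D^2P_j$ has norm at most $K+4e_j$. Set $q_j=(x_j,Du(x_j))$ and
\[
  G_j(N)=e_j^{-1}\bigl(\cF(q_j,M_j+e_jN)-\cF(q_j,M_j)\bigr).
\]
Since $r_j^{2\alpha}\le e_j^2$, there are constants $c_j$ with
\[
  G_j(D^2w_j)=c_j+O(e_j)\qquad\text{a.e.\ in }B_1 .
\]
The function $w_j-3|y|^2$ has an interior maximum and $w_j+3|y|^2$ has an interior minimum. By (V), $c_j$ lies between $G_j(-6I)$ and $G_j(6I)$ up to $O(e_j)$, so it is bounded. Moreover $G_j(D^2w_j)=\tr(a_j(y)D^2w_j)$, where $a_j$ is an average of $D_M\cF(q_j,\cdot)$ over matrices of norm at most $K+1$. Its ellipticity constants do not depend on $\rho$ or on the sequence.

By the Krylov--Safonov estimate \cite[Corollary 9.24]{GT}, a subsequence of $w_j$ converges locally uniformly to some $w$ with $|w|\le1$. We may assume that $c_j\to c$ and $G_j(N)\to\tr(aN)$ for a constant matrix $a$. By (V), $\tr(aD^2w)=c$, and $|c|\le6\tr a$. Interior estimates give $E_w(0,\rho)\le C\rho$, with $C$ depending only on $n$ and the ellipticity constants. Hence
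\[
  \limsup_j\, e(x_j,\rho r_j)/e_j\le C\rho+\rho^\alpha .
\]
Choosing $\rho$ with $C\rho+\rho^\alpha<\frac12$ gives a contradiction.
\end{proof}

\begin{lemma}\label{lem:persist}
Let $u$ be admissible. Then $D^2u$ is locally H\"older continuous outside $\Sigma_u$. If $v=\lim u_{x_0,r_j}$ is a blow-up, $x_0+r_jy_j\in\Sigma_u$ and $y_j\to y$, then $y\in\Sigma_v$.
\end{lemma}

\begin{proof}
Outside $\Sigma_u$ we have $E_u(x,r)\to0$ as $r\to0$, so Proposition \ref{prop:eps} gives the first claim. It also gives $E_v(y,r)=\lim_jE_u(x_0+r_jy_j,r_jr)\ge\eps$ for every $r>0$, so $v$ is not $C^2$ near $y$.
\end{proof}

\section{Homogeneity and dimension reduction}\label{sec:reduction}

A \emph{conical solution} is a two-homogeneous $v\in C^{1,1}(\R^n)$ for which $F_n(D^2v)$ is almost everywhere constant. Conical solutions are admissible for the standard structure of $\C^n$.

\begin{proposition}\label{prop:homog}
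Every blow-up of an admissible function becomes a conical solution after a linear change of variables and the subtraction of a quadratic form. In the standard $\C^n$ neither operation is needed.
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:normal} at $(x_0,Du(x_0))$, and replace $u$ by $u_{x_0,1}(Bx)-\frac12SBx\cdot Bx$. Then $x_0=0$, $u(0)=0$, $Du(0)=0$, and for some $\theta_0$ and $\alpha>0$,
\[
  F_n(D^2u)=\theta_0+O(|x|^\alpha)\qquad\text{a.e.\ in a ball }B_{2R}.
\]
By (V), every blow-up $v$ solves $F_n(D^2v)=\theta_0$. It remains to prove homogeneity.

Put $Z=x+iDu$, $A=DZ=I+iD^2u$ and $g=\bar AA=I+(D^2u)^2$. Write $A^{-1}Z=\xi+i\nu$ with $\xi,\nu$ real. Since $g(\xi+i\nu)=\bar AZ$,
\begin{equation}\label{eq:xinu}
  g\xi=\tfrac12D|Z|^2,\qquad g\nu=Du-D^2u\,x,\qquad |Z|^2=g\xi\cdot\xi+g\nu\cdot\nu .
\end{equation}
If $\chi$ is Lipschitz with compact support in $B_{2R}$, then $\int_{B_{2R}}\det D(Z+s\chi Z)\,\dd x$ does not depend on $s$. Differentiating at $s=0$ gives
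\[
  \int\det A\,\bigl(n\chi+D\chi\cdot(\xi+i\nu)\bigr)\,\dd x=0 .
\]
Take $\chi=\zeta|Z|^{-n}$, where the cutoff $0\le\zeta\le1$ is supported in $B_{2R}\setminus B_r$, equals $1$ on $B_R\setminus B_{2r}$, and satisfies $|D\zeta|\le C/|x|$. As $|x|\le|Z|\le C|x|$, the term containing $D\zeta$ is bounded independently of $r$. By \eqref{eq:xinu}, the other terms give
\[
  \Bigl|\int\zeta\,\det A\;\frac{g\nu\cdot\nu-i\,g\xi\cdot\nu}{|Z|^{n+2}}\,\dd x\Bigr|\le C .
\]
Now $e^{-i\theta_0}\det A=\sqrt{\det g}+O(|x|^\alpha)$, and the error contributes the integrable term $O(|x|^{\alpha-n})$. Multiplying by $e^{-i\theta_0}$, taking real parts and letting $r\to0$, we obtain
\[
  \int_{B_R}\frac{|Du-D^2u\,x|^2}{|x|^{n+2}}\,\dd x<\infty .
\]
The same integral for $u_{0,r}$ over a fixed ball $B_\varrho$ equals the integral for $u$ over $B_{r\varrho}$, which tends to $0$ with $r$. By weak convergence of the Hessians, $Dv=D^2v\,x$ almost everywhere. Thus $Dv$ is one-homogeneous, and $v$ is two-homogeneous because $v(0)=0$.
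\end{proof}

We use the following known rigidity theorem.

\begin{theorem}[\cite{HNY,NV}]\label{thm:NV}
Let $k\le4$ and let $G:\Sym(k)\to\R$ be smooth and uniformly elliptic. Every two-homogeneous real analytic solution of $G(D^2w)=0$ in $\R^k\setminus\{0\}$ is a quadratic form.
\end{theorem}

The case $k=4$ is \cite[Theorem 1]{NV}. The case $k=3$ goes back to Alexandrov and follows by applying \cite{HNY} to the derivatives $\partial_jw$. For $k=2$, the Hessian of $\partial_jw$ has rank at most one, so ellipticity forces it to vanish. The case $k=1$ is trivial.

For a conical solution $v$, define the linear subspace
\[
  V(v)=\{e\in\R^n: D^2v\,e\text{ is a.e.\ constant}\}.
\]
If $w$ is a blow-up of $v$ at a point $e$, then
\begin{equation}\label{eq:spine}
  V(w)\supset V(v)+\R e .
\end{equation}
Indeed, $V(v)\subset V(w)$ is clear, and Euler's identity gives $D^2v(e+ry)\,e=Dv(e+ry)-rD^2v(e+ry)\,y$, which tends to $Dv(e)$ in $L^\infty_{\mathrm{loc}}$ as $r\to0$.

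\begin{lemma}\label{lem:spine}
If a conical solution $v$ is not a quadratic form, then $\dim V(v)\le n-5$.
\end{lemma}

\begin{proof}
We may assume that $V=V(v)$ has the largest dimension among all such solutions. Then $\Sigma_v\subset V$, since a blow-up at a point of $\Sigma_v\setminus V$ would contradict maximality, by Lemma \ref{lem:persist} and \eqref{eq:spine}. By (A), $w=v|_{V^\perp}$ is analytic outside the origin.

The derivatives of $v$ along $V$ are linear functions. Hence $v(x',x'')=w(x')+Q(x',x'')$ on $V^\perp\times V$, with $Q$ a quadratic form, and $F_n(D^2Q+(D^2w\oplus0))$ is constant. As $D^2v$ is bounded, we can make this equation for $w$ uniformly elliptic by modifying $\arctan$ outside a compact interval. Since $w$ is not quadratic, Theorem \ref{thm:NV} gives $\dim V^\perp\ge5$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:reg}]
By Lemmas \ref{lem:holder} and \ref{lem:persist}, $u$ is admissible and smooth outside $\Sigma_u$. A point of $\Sigma_u$ yields a singular conical solution, by Lemma \ref{lem:persist} and Proposition \ref{prop:homog}. Lemma \ref{lem:spine} excludes this for $n\le4$.

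Let $n=5$, and suppose that points $x_j\in\Sigma_u\setminus\{x_0\}$ converge to $x_0\in\cU$. Blowing up at the scales $|x_j-x_0|$ yields a conical solution which is singular at some $e\ne0$. A blow-up $w$ at $e$ is singular and has $\dim V(w)\ge1$, contrary to Lemma \ref{lem:spine}.

Finally, let $s>0$ and $\cH^s(\Sigma_u)>0$. We show that $s\le n-5$ by Federer's argument. For $\cH^s$-almost every $x_0\in\Sigma_u$, the Hausdorff content satisfies
\[
  \limsup_{r\downarrow0}r^{-s}\,\cH^s_\infty\bigl(\Sigma_u\cap B_r(x_0)\bigr)>0;
\]
see \cite[\S3 and Appendix A]{Sim}. Let $v$ be a blow-up along radii realizing this upper limit. By Lemma \ref{lem:persist}, every open cover of $\Sigma_v\cap\overline B_1$ eventually covers the rescaled singular sets in $\overline B_1$. Hence $\cH^s(\Sigma_v)>0$.

So there are conical solutions $v$ with $\cH^s(\Sigma_v)>0$. Choose one with $\dim V(v)$ maximal. If $\cH^s(\Sigma_v\setminus V(v))>0$, the same argument applied to $v$, together with \eqref{eq:spine}, contradicts maximality. Thus $\cH^s(V(v))>0$, and $s\le\dim V(v)\le n-5$.
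\end{proof}

\section{Construction of the singular cone}\label{sec:cone}

\subsection{Orbit reduction}
Identify $\R^5$ with the traceless symmetric $3\times3$ matrices $X$, with $|X|^2=\tr X^2$. The group $\mathrm{SO}(3)$ acts by conjugation. The diagonal matrices form a Euclidean plane, in which $x=r(\cos\theta,\sin\theta)$ has the entries
\[
  \ell_k(x)=\sqrt{2/3}\;r\cos(\theta-2\pi k/3),\qquad k=0,1,2 .
\]
Each $X\ne0$ is conjugate to exactly one such matrix with $0\le\theta\le\pi/3$. This defines $\theta$ on $\R^5\setminus\{0\}$. The function $r^3\cos3\theta=3\sqrt6\det X$ is Cartan's cubic, and $\theta(-X)=\pi/3-\theta(X)$.

Let $U=r^2\phi(\theta)$ with $\phi\in C^2$, and let $v$ be its restriction to the diagonal plane. At a diagonal point with $0<\theta<\pi/3$, invariance shows that $DU$ is diagonal, hence equal to $Dv$. Differentiating $DU(RXR^T)=R\,DU(X)R^T$ in $R$ shows that the three off-diagonal directions are eigenvectors of $D^2U$, with eigenvalues $(\ell_j-\ell_k)(Dv)/(\ell_j-\ell_k)(x)$. Up to constant factors, the three differences $\ell_j-\ell_k$ are the linear forms $r\sin(\theta-k\pi/3)$, and their product is
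\[
  \Pi(x)=3x_1^2x_2-x_2^3=r^3\sin3\theta .
\]
Therefore, in an orthonormal frame,
\begin{equation}\label{eq:hess}
  D^2U=\begin{pmatrix}2\phi&\phi'\\ \phi'&2\phi+\phi''\end{pmatrix}
  \oplus\diag\Bigl(2\phi+\phi'\cot\bigl(\theta-\tfrac{k\pi}3\bigr)\Bigr)_{k=0,1,2},
\end{equation}
where the first block is $D^2v$, and
\begin{equation}\label{eq:det}
  \det(I+iD^2U)=\det(I+iD^2v)\,\frac{\Pi(x+iDv)}{\Pi(x)} .
\end{equation}

\subsection{The complex polar angle}
Let $T=2\pi/3$. We look for the graph of $Dv$ over the sector $0\le\theta\le\pi/6$ as the cone over a curve in $\C^2$ of the form
\begin{equation}\label{eq:z}
  z(t)=x(t)+iy(t)=e^{i\gamma}(\cos\tau,-\sin\tau),\qquad \tau=\frac{t+i\eta}2,\qquad 0\le t\le T .
\end{equation}
Here $\gamma(t)$ and $\eta(t)$ are real, and $\eta>0$ for $t>0$. Differentiation gives
\begin{equation}\label{eq:zz}
  \bar z\cdot z'=i(\gamma'\cosh\eta-\tau'\sinh\eta),\qquad
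  \det(z,z')\,\Pi(z)=e^{5i\gamma}\,\tau'\sin3\tau .
\end{equation}
The Lagrangian condition $x\cdot y'=y\cdot x'$ says that $\bar z\cdot z'$ is real, that is, $2\gamma'=\tanh\eta$. Accordingly we define
\begin{equation}\label{eq:gamma}
  \gamma(t)=\frac\pi2-\frac12\int_t^T\tanh\eta,\qquad
  \psi(t)=\frac{3(\pi+t)}2-5\gamma(t)=\frac12\int_t^T(5\tanh\eta-3).
\end{equation}
Since $\sin3\tau=\frac i2e^{-3i\tau}(1-e^{6i\tau})$, the second expression in \eqref{eq:zz} is real and positive if
\begin{equation}\label{eq:phase}
  \arctan\eta'=\psi-\arg\bigl(1-e^{3it-3\eta}\bigr),
\end{equation}
with the argument taken in $(-\pi/2,\pi/2)$. Put $d=\cosh3\eta-\cos3t>0$, so that $\cot3\tau=(\sin3t-i\sinh3\eta)/d$. Differentiating, we see that \eqref{eq:phase} is equivalent to
\begin{equation}\label{eq:ode}
  \frac{\eta''}{1+\eta'^2}=\frac{3(\sinh3\eta-\eta'\sin3t)}{2d}-\frac52\tanh\eta,\qquad \eta'(T)=0 .
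\end{equation}
This is the equation of geodesics for the metric $d\,(\cosh\eta)^{-5}(\dd t^2+\dd\eta^2)$, although we will not need this.

For $h>0$, let $\eta=\eta_h$ be the solution of \eqref{eq:ode} with $\eta(T)=h$, continued to the left as far as possible in the region $t>0$, $\eta>0$. The equation is regular in this region. All statements about $\eta$ refer to its interval of existence.

\subsection{Two barriers and a Sturm comparison}
Define
\[
  N_-=\eta'-\tanh\eta\,\cot t,\qquad N_+=\eta'-\frac\eta t,\qquad \kappa=\frac{\eta''}{1+\eta'^2}+\tanh\eta .
\]
Then $N_-$ has the sign of $(\sinh\eta/\sin t)'$, and $N_+$ has the sign of $(\eta/t)'$. With $c=\cosh\eta$ we have $\sinh3\eta=(4c^2-1)\sinh\eta$ and $\cosh3\eta=4c^3-3c$. Hence \eqref{eq:ode} can be written in the forms
\begin{align}
  \frac{2d\,\eta''}{1+\eta'^2}&=\tanh\eta\,(12c-8c^3+5\cos3t)-3\eta'\sin3t,\label{eq:a}\\
  \tfrac23d\,\kappa&=2\sinh\eta+\tanh\eta\,\cos3t-\eta'\sin3t\label{eq:b}\\
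  &=2\tanh\eta\,(\cosh\eta-\cos t)-N_-\sin3t.\label{eq:c}
\end{align}
The last line uses $\cos3t-\cot t\,\sin3t=-2\cos t$. We also need the classical inequalities
\begin{equation}\label{eq:elem}
  \frac{1+\cos s}2\le\frac{\sin s}s\le\frac{2+\cos s}3\quad(0<s\le\pi),
  \qquad 2\sinh\eta+\tanh\eta\ge3\eta\quad(\eta\ge0).
\end{equation}
The first is $\tan(s/2)\ge s/2$. The other two are of Cusa--Huygens type. They follow by integration, since $s-3\sin s/(2+\cos s)$ has derivative $(1-\cos s)^2/(2+\cos s)^2$, and $2c+c^{-2}\ge3$.

\begin{lemma}[Barriers]\label{lem:barrier}
If $N_-(t_0)<0$, then $N_-<0$ for all $t\le t_0$. If $t_0\le\pi/3$ and $N_+(t_0)>0$, then $N_+>0$ for all $t\le t_0$.
\end{lemma}

\begin{proof}
At a zero of $N_-$ we have
\[
  N_-'=\eta''+\tanh\eta\,(1+\tanh^2\eta\,\cot^2t)=(1+\eta'^2)\kappa,
\]
which is positive by \eqref{eq:c}. This proves the first claim. At a zero of $N_+$ with $t\le\pi/3$ we have $N_+'=\eta''$, and \eqref{eq:elem} gives
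\[
  3\eta'\sin3t=9\eta\,\frac{\sin3t}{3t}\ge\tfrac92\tanh\eta\,(1+\cos3t)\ge\tanh\eta\,(4+5\cos3t).
\]
Since $12c-8c^3<4$ for $c>1$, \eqref{eq:a} gives $\eta''<0$. This proves the second claim.
\end{proof}

For $\pi/3\le t\le T$, formula \eqref{eq:gamma} gives $-\pi/2<\psi<\pi/3$. There $\sin3t\le0$, so the argument in \eqref{eq:phase} is nonnegative, and it vanishes at $t=\pi/3$. Thus
\begin{equation}\label{eq:slope}
  \eta'\le\tan\psi<\sqrt3\quad\text{for }\pi/3\le t\le T,\qquad \eta'(\pi/3)=\tan\psi(\pi/3).
\end{equation}

\begin{lemma}[Sturm comparison]\label{lem:sturm}
If $\pi/3\le t_0\le T$ and $\psi(t_0)>0$, then $\eta(t_0)\ge\log2$.
\end{lemma}

\begin{proof}
Put $k=\tanh\eta$ and $f=\sin\psi$, and note that $\tanh\log2=3/5$. We have $\psi'=(3-5k)/2$ and $\psi''=-\frac52(1-k^2)\eta'$. So \eqref{eq:slope} gives, on $[t_0,T]$,
\begin{equation}\label{eq:sturm}
  f''\ge-\Bigl(\tfrac52(1-k^2)+\tfrac14(3-5k)^2\Bigr)f=-\Bigl(1+\tfrac{15}4(1-k)^2\Bigr)f .
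\end{equation}
Suppose that $\eta(t_0)<\log2$. Then $f(t_0)>0$ and $f'(t_0)>0$, while $f(T)=0$. The function $\cos(\sqrt2(t-t_0))$ is positive on $[t_0,T]$, because $\sqrt2\,\pi/3<\pi/2$. Hence $f/\cos(\sqrt2(t-t_0))$ has a positive maximum at an interior point of this interval. At that point $f>0$, $f'<0$ and $f''\le-2f$. But $f'<0$ means $k>3/5$, and then \eqref{eq:sturm} gives $f''\ge-\frac85f$, a contradiction.
\end{proof}

By \eqref{eq:slope} and the lemma, $\eta'\le0$ at all points of $[\pi/3,T]$ where $\eta<\log2$. Consequently
\begin{equation}\label{eq:lower}
  \eta\ge\min\{h,\log2\}\qquad\text{for }\pi/3\le t\le T .
\end{equation}

\subsection{Shooting}

\begin{proposition}\label{prop:shoot}
For some $h>0$, the solution $\eta_h$ exists on $(0,T]$ and satisfies
\[
  N_-\ge0\ \text{ on }(0,T],\qquad N_+\le0\ \text{ on }(0,\pi/3].
\]
It extends to a function in $C^1([0,T])$ with $\eta(0)=0$ and $\eta'(0)>1/\sqrt3$.
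\end{proposition}

\begin{proof}
Consider the sets
\[
  I_-=\{h>0:N_-(t)<0\text{ for some }t\},\qquad
  I_+=\{h>0:N_+(t)>0\text{ for some }t\le\pi/3\}.
\]
They are open, by continuous dependence on initial data. They are disjoint by Lemma \ref{lem:barrier}, because $N_+<N_-$ for $t\le\pi/3$.

\emph{Small $h$ belong to $I_-$.} Let $h\notin I_-$. Then $\sinh\eta/\sin t$ is nondecreasing, so $\eta$ is bounded above. For $t\ge\pi/3$ we have \eqref{eq:lower}, and $-1\le\eta'\le\sqrt3$ by $N_-\ge0$ and \eqref{eq:slope}. Hence the solution reaches $t=\pi/3$. There $\tan\psi=\eta'\ge\tanh\eta/\sqrt3>0$. Lemma \ref{lem:sturm} and the equality $\sin(\pi/3)=\sin T$ now give
\begin{equation}\label{eq:log2}
  \log2\le\eta(\pi/3)\le h\qquad\text{whenever }h\notin I_- .
\end{equation}
In particular $(0,\log2)\subset I_-$.

\emph{Large $h$ belong to $I_+$.} Suppose that there are arbitrarily large $h\notin I_+$, and consider only $t\ge\pi/12$. By \eqref{eq:slope}, $\eta\ge h-2$ for $t\ge\pi/3$. For $t\le\pi/3$ the ratio $\eta/t$ is nonincreasing. Hence $\eta\ge(h-2)/4$ throughout, and \eqref{eq:gamma} and \eqref{eq:phase} give
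\[
  \arctan\eta'=T-t+o(1)\qquad\text{uniformly as }h\to\infty .
\]
For large $h$ it follows that $\eta'\ge-1$, so $\eta\le h+2$. Also $\eta'\le\max\{\sqrt3,\eta/t\}$. The solution therefore reaches $t=\pi/12$. This is impossible, because $T-\pi/12>\pi/2$.

As $(0,\infty)$ is connected, some $h$ lies in neither set. For this $h$ and $t\le\pi/3$,
\begin{equation}\label{eq:wedge}
  \tanh\eta\,\cot t\le\eta'\le\frac\eta t,\qquad
  \frac{3\log2}\pi\le\frac\eta t\le\frac{\sinh\eta}{\sin t}\le\frac{\sinh h}{\sin T}.
\end{equation}
The second chain uses \eqref{eq:log2} and the monotonicity of the two ratios. By these bounds the solution exists on $(0,T]$, and the monotone function $\eta/t$ has a finite limit $m$ as $t\downarrow0$. Both bounds for $\eta'$ in \eqref{eq:wedge} tend to $m$, so $\eta'\to m$. Finally,
\[
  m\ge\frac{\log8}\pi>\frac2\pi>\frac1{\sqrt3}.\qedhere
\]
\end{proof}

\subsection{The cone is a graph}
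Fix the solution of Proposition \ref{prop:shoot}. Then \eqref{eq:z} and \eqref{eq:gamma} define a curve $z\in C^1([0,T];\C^2)$. Put $m=\eta'(0)$ and $\gamma_0=\gamma(0)$. Since $1-e^{3it-3\eta}=3t(m-i)+o(t)$, letting $t\downarrow0$ in \eqref{eq:phase} gives
\[
  5\gamma_0+2\arctan m=2\pi .
\]
As $\pi/6<\arctan m<\pi/2$, we deduce that
\begin{equation}\label{eq:gamma0}
  \frac\pi5<\gamma_0<\frac\pi3,\qquad \gamma_0+\arctan m=\frac{2\pi+3\arctan m}5>\frac\pi2 .
\end{equation}
The function $\gamma$ increases from $\gamma_0$ to $\pi/2$.

\begin{lemma}\label{lem:graph}
The plane curve $x=\Rea z$ satisfies $\det(x,x')>0$ on $[0,T]$, and its polar angle increases from $0$ to $\pi/6$.
\end{lemma}

\begin{proof}
We first check that $\kappa\ge0$. On $[\pi/3,T]$ this follows from \eqref{eq:c}, since $N_-\ge0$ and $\sin3t\le0$. On $(0,\pi/3]$, the bound $\eta'\le\eta/t$ and \eqref{eq:elem} give $\eta'\sin3t\le\eta(2+\cos3t)$. Then by \eqref{eq:b} and \eqref{eq:elem},
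\[
  \tfrac23d\,\kappa\ge2(\sinh\eta-\eta)-(\eta-\tanh\eta)\cos3t\ge2\sinh\eta+\tanh\eta-3\eta\ge0 .
\]

Next, $z_1\pm iz_2=e^{i\gamma\mp i\tau}$, so
\begin{equation}\label{eq:x}
  x_1+ix_2=e^{-it/2}\cosh\zeta,\qquad \zeta=\tfrac\eta2+i\gamma .
\end{equation}
Hence $\det(x,x')=\Ima(\zeta'\cosh\bar\zeta\,\sinh\zeta)-\frac12|\cosh\zeta|^2$. We substitute
\[
  2\zeta'=\eta'+i\tanh\eta,\quad 2\cosh\bar\zeta\,\sinh\zeta=\sinh\eta+i\sin2\gamma,\quad 2|\cosh\zeta|^2=\cosh\eta+\cos2\gamma,
\]
and find
\[
  W:=4\cosh\eta\,\det(x,x')=\cosh\eta\,(\eta'\sin2\gamma-\cos2\gamma)-1 .
\]
Using $2\gamma'=\tanh\eta$ once more,
\[
  W'=\cosh\eta\,\sin2\gamma\,(1+\eta'^2)\,\kappa\ge0\qquad\text{on }(0,T].
\]
By \eqref{eq:gamma0}, $W(0)=2\cos^2\gamma_0\,(m\tan\gamma_0-1)>0$. Thus $W>0$ on $[0,T]$.

Finally, $\cosh\zeta=\cosh\frac\eta2\cos\gamma+i\sinh\frac\eta2\sin\gamma$ stays in the closed first quadrant. Its argument is $0$ at $t=0$ and $\pi/2$ at $t=T$. By \eqref{eq:x}, the polar angle of $x$ runs from $0$ to $\pi/2-T/2=\pi/6$.
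\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem \ref{thm:cone}]
By Lemma \ref{lem:graph}, $(\lambda,t)\mapsto\lambda x(t)$ is a $C^1$ diffeomorphism from $(0,\infty)\times[0,T]$ onto the sector $\{r>0,\ 0\le\theta\le\pi/6\}$. Define
\[
  v(\lambda x(t))=\tfrac12\lambda^2\,x(t)\cdot y(t)=\tfrac14\lambda^2\sin2\gamma(t),
\]
where the second equality comes from $z\cdot z=e^{2i\gamma}$. Differentiating in $\lambda$ and $t$, and using $x\cdot y'=y\cdot x'$, gives $Dv(\lambda x(t))=\lambda y(t)$. So $Dv$ is $C^1$, and $v=r^2\phi(\theta)$ with $\phi\in C^2([0,\pi/6])$. From $z(0)=e^{i\gamma_0}(1,0)$ and $\gamma(T)=\pi/2$ we read off
\[
  \phi(0)=\tfrac12\tan\gamma_0>0,\qquad \phi'(0)=0,\qquad \phi(\pi/6)=0 .
\]

\emph{The equation.} Let $H(\theta)$ be the matrix in \eqref{eq:hess}. Since $I+iD^2v$ maps $x,x'$ to $z,z'$, formulas \eqref{eq:det}, \eqref{eq:zz} and \eqref{eq:phase} give
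\[
  \det(I+iH)=\frac{\det(z,z')\,\Pi(z)}{\det(x,x')\,\Pi(x)}\in(0,\infty)\qquad\text{for }0<\theta\le\pi/6 .
\]
Hence $F_5(H)$ takes values in $2\pi\mathbb Z$ and is constant. At $\theta=\pi/6$ the determinant equals $(1+\phi'^2+i\phi'')(1+3\phi'^2)$, so $\phi''(\pi/6)=0$. The eigenvalues of $H(\pi/6)$ are then $0,\pm\phi',\pm\sqrt3\,\phi'$, and the constant is $0$.

Extend $\phi$ by $\phi(\pi/3-\theta)=-\phi(\theta)$. The extension lies in $C^2([0,\pi/3])$, because $\phi$ and $\phi''$ vanish at $\pi/6$. The function $U=r^2\phi(\theta)$, with $U(0)=0$, is odd, and so is $F_5$. Thus $U$ is a $C^2$ solution of $F_5(D^2U)=0$ on $\{0<\theta<\pi/3\}$.

\emph{The focal sets.} The set $\{\theta=0\}$ is the cone over an orbit $\mathbb{RP}^2$, a submanifold of codimension two in $\R^5\setminus\{0\}$. Near it, $\theta^2$ is a smooth function of $\cos3\theta$, hence of $X$. Write
\[
  \phi(\theta)=\phi(0)+\tfrac12\phi''(0)\,\theta^2+\sigma(\theta),\qquad \sigma=o(\theta^2),\quad\sigma'=o(\theta),\quad\sigma''=o(1).
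\]
The first two terms contribute a smooth function to $U$. The function $r^2\sigma(\theta)$ and its gradient tend to $0$ as $\theta\to0$, and so does its Hessian, by \eqref{eq:hess} applied to $\sigma$. Hence $U$ is $C^2$ across $\{\theta=0\}$, and by oddness also across $\{\theta=\pi/3\}$. By continuity it solves the equation on $\R^5\setminus\{0\}$, where it is analytic by (A).

\emph{The origin.} The Hessian of $U$ is zero-homogeneous and continuous on the unit sphere, so $U\in C^{1,1}(\R^5)$. By (V), $U$ is a viscosity solution on $\R^5$. A two-homogeneous function in $C^2(\R^5)$ is a quadratic form, hence even, whereas $U$ is odd and nonzero. So $U\notin C^2(\R^5)$, and the graph of $DU$ is a cone which is not a plane. It is a Lipschitz graph, so it has multiplicity one. Its Lagrangian angle vanishes, so $\Rea(\dd z_1\wedge\dots\wedge\dd z_5)$ restricts to its volume form.
\end{proof}

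\begin{remark}
By \eqref{eq:gamma0}, $\frac12\tan\frac\pi5<\phi(0)<\frac{\sqrt3}2$. This agrees with the value $0.669\ldots$ computed in \cite{BOS}. We expect the two cones to coincide, but we have not proved uniqueness of the shooting parameter, and Theorem \ref{thm:cone} does not require it.
\end{remark}

\end{document}
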